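\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\def\rit{\mathbb R}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\def\dd{\mathfrak d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Sharp $L^2$ Stability Estimates for Shocks]{Sharp $L^2$ Stability Estimates for Scalar Shocks with General Flux in One and Several Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leger proved that shocks of one-dimensional scalar conservation laws with convex flux are stable in $L^2$ up to a time-dependent translation. We remove the convexity assumption and the restriction on the dimension. In one dimension, for a class of fluxes containing all those with finitely many inflection points, we give a necessary and sufficient condition for stability in $L^p$, $1<p<\infty$, and we show that every stable shock satisfies a relative entropy contraction. In several dimensions, we prove that non-characteristic planar shocks satisfy the $L^2$ contraction up to a Lipschitz deformation of the front and a remainder which is integrable for $dt/t$. The remainder cannot be removed: for the Burgers equation in dimension three or more, no $L^2$ estimate holds uniformly in time, however the front is deformed.
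\end{abstract}

\maketitle

\noindent Keywords: conservation laws; relative entropy method; $L^2$ stability; nonconvex flux; planar shocks.

\medskip
\noindent AMS Subject Classification: 35B35, 35L65, 35L67.

\section{Introduction}\label{intro}

By the theory of Kru\v{z}kov \cite{Kruzkov}, the $L^1$ distance between two entropy solutions of
\begin{equation}\label{cl}
\partial_t U+\dv A(U)=0,\qquad U(\cdot,0)=U^0\in L^\infty(\rit^d),
\end{equation}
does not increase, whatever the dimension $d$ and the flux $A\in C^2(\rit;\rit^d)$. The relative entropy method of Dafermos \cite{Dafermos79} and DiPerna \cite{DiPerna} gives $L^2$ estimates around Lipschitz solutions. Around a shock, an $L^2$ estimate can only hold if the discontinuity is allowed to move.

Fix states $C_L>C_R$, let $\phi=C_L$ on $(-\infty,0)$ and $\phi=C_R$ on $(0,\infty)$, and set
\[
\sigma=\frac{A(C_L)-A(C_R)}{C_L-C_R},\qquad g(k)=A(C_R)+\sigma(k-C_R)-A(k).
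\]
For $d=1$ and $A''>0$, Leger \cite{Leger} found a Lipschitz shift $\overline x$ such that
\begin{equation}\label{leger}
\|U(\cdot,t)-\phi(\cdot-\sigma t-\overline x(t))\|_{L^2}\le\|U^0-\phi\|_{L^2},\qquad
|\overline x(t)|\le C\|U^0-\phi\|_{L^2}\sqrt t .
\end{equation}
More generally, writing $\eta(U\mid V)=\eta(U)-\eta(V)-\eta'(V)(U-V)$, he obtained
\begin{equation}\label{contraction}
\int\eta\big(U(x,t)\mid\phi(x-\sigma t-\overline x(t))\big)\,dx\le\int\eta(U^0\mid\phi)\,dx,\qquad t\ge0,
\end{equation}
for each smooth $\eta$ with $\eta''>0$. We ask how much of this holds for general $A$ and $d$.

First let $d=1$. We assume Oleinik's condition $g\ge0$ on $[C_R,C_L]$, which says that $\phi(x-\sigma t)$ is an entropy solution. Put $\gamma_L(h)=g(C_L-h)$ and $\gamma_R(h)=g(C_R+h)$ for $h\ge0$, and consider the hypothesis
\begin{enumerate}
\item[(H)] each of $\gamma_L$, $\gamma_R$ either has positive derivative at $0$ or is convex near $0$.
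\end{enumerate}
It holds automatically if $A''$ changes sign finitely many times in $[C_R,C_L]$, and so for every analytic flux.

\begin{theorem}\label{oneD}
Let $d=1$ and $1<p<\infty$, and assume Oleinik's condition and {\rm(H)}. The following are equivalent.
\begin{enumerate}[(i)]
\item There is a constant $C$ such that, for every $U^0\in L^\infty$ with $U^0-\phi\in L^p$,
\[
\inf_{a\in\rit}\|U(\cdot,t)-\phi(\cdot-a)\|_{L^p}\le C\|U^0-\phi\|_{L^p}\qquad\text{for all }t\ge0.
\]
\item There is a convex $\eta$, with $\eta(U\mid V)$ comparable to $|U-V|^p$ for $U\in\rit$ and $V\in\{C_L,C_R\}$, such that all these data satisfy \eqref{contraction} with a Lipschitz shift.
\item Either $\gamma_L$ and $\gamma_R$ both vanish identically near $0$; or $g>0$ on $(C_R,C_L)$ and, for some $K>0$ and all small $h>0$,
\begin{equation}\label{criterion}
\gamma_R(h)\le K\gamma_L'(Kh^{1-1/p}),\qquad \gamma_L(h)\le K\gamma_R'(Kh^{1-1/p}).
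\end{equation}
\end{enumerate}
The shift in {\rm(ii)} can be chosen so that $|\overline x(t)|\le C'\|U^0-\phi\|_{L^p}\,t^{1-1/p}$, where $C'$ depends on $U^0$ only through $\|U^0\|_{L^\infty}$.
\end{theorem}

Suppose that $A$ is smooth and that $g$ vanishes to finite orders $n_L$ and $n_R$ at $C_L$ and $C_R$. Then the shock is stable in $L^2$ up to a shift if and only if
\[
g>0\ \text{ on }(C_R,C_L),\qquad n_L\le 2n_R+1,\qquad n_R\le 2n_L+1 .
\]
For example, the shock from $1$ to $0$ is stable for the fluxes $-U(1-U)^3$ and $-U^2(1-U)^5$, and unstable for $-U(1-U)^4$. For a prescribed entropy we characterize \eqref{contraction} without (H); see Proposition \ref{test}.

Now let $d\ge2$. We call $\nu\in\rit^d$ a \emph{Lax direction} if $\nu\cdot g\ge0$ on $[C_R,C_L]$ and $\nu\cdot g'(C_R)>0>\nu\cdot g'(C_L)$. If also $\nu\cdot g>0$ on $(C_R,C_L)$, we call $\nu$ \emph{non-characteristic}, as in \cite{Serre}. This is the case whenever $\nu\cdot A''>0$. We write $\phi_\nu(x)=\phi(\nu\cdot x)$.

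\begin{theorem}\label{multiD}
Let $\nu$ be non-characteristic, and assume that the values of $g$ on $[C_R,C_L]$ span $\rit^d$. Let $e$ be the multiple of $\int_{C_R}^{C_L}g$ with $\nu\cdot e=1$, and write $x-\sigma t=se+y$ with $\nu\cdot y=0$. For every $U^0\in L^\infty$ with $U^0-\phi_\nu\in L^2(\rit^d)$, there are a Lipschitz function $\overline x(y,t)$, vanishing at $t=0$, and a function $\mathcal R\ge0$ such that
\begin{equation}\label{multi1}
\int_{\rit^d}|U(x,t)-\phi(s-\overline x(y,t))|^2\,dx\le\|U^0-\phi_\nu\|_{L^2}^2+\mathcal R(t)
\end{equation}
for almost every $t>0$, and
\begin{equation}\label{multi2}
\int_0^\infty\Big(\mathcal R(t)+\frac{\|\overline x(\cdot,t)\|_{L^2}^2}{t}\Big)\frac{dt}{t}\le C\|U^0-\phi_\nu\|_{L^2}^2 .
\end{equation}
The constant $C$ depends only on $A$, the shock and $\|U^0\|_{L^\infty}$.
\end{theorem}

In particular, both estimates in \eqref{leger} hold, up to a constant factor, in quadratic mean over every time interval $(0,T)$. One would like to have the first of them at each time. This is false, even if $\nu\cdot A''>0$ and arbitrary fronts are allowed.

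\begin{theorem}\label{unstable}
Let $A$ be smooth and let $\nu$ be non-characteristic. Assume that $\nu_*\cdot g(k_*)=0$ for some Lax direction $\nu_*$ and some $k_*\in(C_R,C_L)$, and that some $\xi\in\rit^d$ satisfies
\begin{equation}\label{xi}
\xi\cdot g''(C_R)=0,\qquad \xi\cdot g'(C_R)\ne0,\qquad \xi\cdot\Big(g'(C_R)+\frac{g(k_*)}{C_L-k_*}\Big)\ne0 .
\end{equation}
Then for every $\delta>0$ there are $v\in C_c^\infty(\rit^d)$ with $\|v\|_{L^2}+\|v\|_{L^\infty}<\delta$ and $t>0$ such that the solution with $U^0=\phi_\nu+v$ satisfies
\[
\big\|\dist\big(U(\cdot,t),\{C_L,C_R\}\big)\big\|_{L^2}\ge1 .
\]
\end{theorem}

This applies to every non-characteristic planar shock of the Burgers equation, $A=(U^2,\dots,U^{d+1})$, when $d\ge3$. Indeed, every polynomial of degree at most $d+1$ vanishing at $C_L$ and $C_R$ is a linear combination of the components of $g$. In the variable $k=(U-C_R)/(C_L-C_R)$ we may thus take $\nu_*\cdot g=k(1-k)(k-\frac12)^2$ and $\xi\cdot g=k-k^3$. An example with $d=2$ is $A=(U^2,U^4)$, $C_L=-C_R=1$, $\nu=(1,0)$, with $\nu_*=(-1,1)$, $k_*=0$ and $\xi=(6,-1)$. The flux $(U^2,U^3)$ is covered by Theorem \ref{multiD} but not by Theorem \ref{unstable}, and we do not know whether it admits an estimate uniform in time.

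Let us compare these results with earlier work. Adimurthi, Ghoshal and Veerappa Gowda \cite{AGV} extended \eqref{leger} to $L^p$ for strictly convex $C^1$ fluxes. For uniformly convex fluxes, Ding, Yuan and Yuan \cite{DYY} describe the large-time behavior of the solution and of the shift. The results closest to Theorem \ref{oneD} are those of Cheng \cite{Cheng1,Cheng2}, who proves weighted $L^2$ contractions for fluxes with one nondegenerate inflection point. In \cite{Cheng2} he also adapts the entropy to the shock. Cheng imposes fewer entropy conditions on the solution and also treats systems, whereas we consider only Kru\v{z}kov solutions. In several dimensions, $L^2$ contractions up to a shift are known for viscous shocks \cite{KVW,KO}, and the inviscid limit is studied in \cite{CCVW} with a shift depending on time. Serre \cite{Serre} showed that two-valued entropy solutions have Lipschitz fronts, and studied their asymptotic stability under $L^1$ perturbations. We know of no earlier counterpart of Theorems \ref{multiD} and \ref{unstable}.

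The proof of Theorem \ref{oneD} reduces \eqref{contraction} to an inequality for single jumps. Reductions of this kind are due to Serre and Vasseur \cite{SV} and Kang and Vasseur \cite{KV}. The main new step is the construction of an entropy which satisfies the inequality exactly under \eqref{criterion}. For Theorem \ref{multiD}, we write the $L^2$ norm as a superposition of Kru\v{z}kov entropies and give each of them its own planar shift. The front is then obtained from a quantitative form of Serre's structure theorem and the classical method of Lipschitz approximation by maximal functions. For Theorem \ref{unstable}, a very weak and very long wave bends the front until it is barely admissible, and a second wave splits it.

Section \ref{prelim} contains the criterion for \eqref{contraction}. The three theorems are proved in Sections \ref{sec1D}, \ref{secmulti} and \ref{secunstable}. A compactness lemma is proved in the appendix.

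\section{Relative Entropy Estimates}\label{prelim}

Replacing $U$ by $(U-C_R)/(C_L-C_R)$ and $x$ by $x-\sigma t$, we assume from now on that
\[
C_L=1,\qquad C_R=0,\qquad \sigma=0,\qquad A=-g .
\]
We put $\dd(U)=\dist(U,\{0,1\})$. The \emph{reflection} $U(x,t)\mapsto1-U(-x,t)$ produces entropy solutions for the flux $A(1-\cdot)$. It fixes the shock and exchanges the roles of the end states. We use freely the comparison principle, the finite speed of propagation and the local $L^1$ contraction \cite{Kruzkov}.

In this section and the next, $d=1$. Let $\eta$ be convex and differentiable at $0$ and $1$, with $\kappa=\eta'(1)-\eta'(0)>0$. Then $d\eta'$ is a non-negative measure, and
\begin{equation}\label{mdef}
\eta(U\mid0)-\eta(U\mid1)=\kappa(U-m),\qquad m=\frac1\kappa\int_0^1k\,d\eta'(k)\in(0,1).
\end{equation}
The flux of the entropy $\eta(U\mid V)$ is $F(U,V)=\int_V^U(\eta'(k)-\eta'(V))A'(k)\,dk$.

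Let $u_-\ge u_+$, and let $\ell$ be an affine function, of slope $-s$, with $\ell(u_\pm)=g(u_\pm)$. If $u_-\neq u_+$, then $s$ is the Rankine--Hugoniot speed. Since $A'-s=-(g-\ell)'$, integration by parts gives
\[
F(u_\pm,V)-s\,\eta(u_\pm\mid V)=\int_V^{u_\pm}(g-\ell)\,d\eta' .
\]
Hence a shift which moves at speed $s$ between the states $u_-$ and $u_+$ produces relative entropy at the rate
\begin{equation}\label{D}
\begin{aligned}
D&=\big[F(u_+,0)-s\,\eta(u_+\mid0)\big]-\big[F(u_-,1)-s\,\eta(u_-\mid1)\big]\\
&=\int_0^1(g-\ell)\,d\eta'-\int_{u_+}^{u_-}(g-\ell)\,d\eta' .
\end{aligned}
\end{equation}
Note that $\int_0^1\ell\,d\eta'=\kappa\ell(m)$. We call $(u_-,u_+)$ a \emph{crossing jump} if $u_+\le m\le u_-$ and $g\ge\ell$ on $[u_+,u_-]$. We include the case $u_-=u_+=m$, in which $D=\int_0^1g\,d\eta'-\kappa g(m)$ for every $s$.

\begin{proposition}\label{test}
The following are equivalent.
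\begin{enumerate}[(a)]
\item $D\le0$ for every crossing jump.
\item For every $U^0\in L^\infty$ with $\int\eta(U^0\mid\phi)<\infty$, some shift satisfies \eqref{contraction}.
\end{enumerate}
In this case one can take $\overline x(0)=0$ and $\operatorname{Lip}\overline x\le L=\max_I|A'|$, where $I$ is any compact interval containing $[0,1]$ and the range of $U^0$.
\end{proposition}

\begin{proof}
Assume (a). Suppose first that $U^0$ is a step function which omits the value $m$ and equals $\phi$ outside a compact set. Take finite grids in $I\setminus\{m\}$, of mesh tending to zero, which contain the values of $U^0$. Let $A_n=-g_n$ be the piecewise affine interpolants of $A$. The entropy solution $U_n$ with flux $A_n$ and data $U^0$ takes values in the grid. It has finitely many straight fronts and interactions in bounded time, and $U_n(\cdot,t)-U(\cdot,t)\to0$ in $L^1$ (see \cite{Dafermos72} and \cite[Chapter 2]{HR}).

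We construct a polygonal path $x_n$ with $x_n(0)=0$. Just after any given point, $U_n$ is locally a fan of constant states $w_0,\dots,w_r$, listed from left to right, with $r\ge0$. If $w_r>m$, the path leaves the point with speed $L+1/n$. If $w_r<m$ and $w_0<m$, it leaves with speed $-L-1/n$. Otherwise it follows a front with $w_{i-1}>m>w_i$. We apply this rule again whenever the path meets a front or an interaction. Between interactions the path keeps its speed until it joins a front, which it then follows. Thus it has finitely many corners in bounded time.

The fronts not followed by $x_n$ dissipate entropy. So the derivative of $\int\eta(U_n\mid\phi(\cdot-x_n))\,dx$ is at most $D_n$, the quantity \eqref{D} for $g_n$, with $s=\dot x_n$. Where the path crosses a constant state $u$,
\[
\ell(m)=g_n(u)+(L+1/n)|u-m|\ge g_n(m),
\]
and therefore $D_n\le\int_0^1g_n\,d\eta'-\kappa g_n(m)\le o(1)$. Elsewhere it follows a crossing jump for $g_n$, with states in $I$ and $|s|\le L$. Limits of such jumps are crossing jumps for $g$, so again $D_n\le o(1)$, uniformly, by compactness. The Arzel\`a--Ascoli theorem and Fatou's lemma give \eqref{contraction}. General data are limits in $L^1_{loc}$ of step functions as above, with values in $I$, whose relative entropies converge. The same passage to the limit proves (b).

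Conversely, let $D>0$ for some crossing jump. Take $U^0=u_-$ on $(-1,0)$ and $U^0=u_+$ on $(0,1)$. Extend it smoothly and monotonically on each side so that $U^0=\phi$ for $|x|\ge2$. For small $t$, the solution is classical away from $x=st$, with $U\ge m$ on the left and $U\le m$ on the right. By \eqref{mdef}, the shift $st$ minimizes the left side of \eqref{contraction}. The minimum equals $\int\eta(U^0\mid\phi)+tD$, so (b) fails.
\end{proof}

\begin{corollary}
Property {\rm(b)} holds for every smooth $\eta$ with $\eta''>0$ if and only if $A$ is convex between the end states.
\end{corollary}

\begin{proof}
Let $g$ be concave on $[0,1]$. For a crossing jump with $u_+<u_-$ we have $g\le\ell$ on $[0,1]\setminus[u_+,u_-]$, so $D\le0$. For $u_\pm=m$, the inequality $D\le0$ is Jensen's inequality. Conversely, this last inequality implies that $g$ is concave on $[0,1]$, as one sees by letting $d\eta'$ approach a combination of two Dirac masses.
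\end{proof}

\section{A Stability Criterion for Shocks}\label{sec1D}

By (H), each of the functions $\gamma=\gamma_L,\gamma_R$ either vanishes near $0$ or satisfies, for some $\delta_1\in(0,\frac14)$,
\begin{equation}\label{quasi}
0<\gamma'(y)\le2\gamma'(y')\qquad\text{for }0<y\le y'\le\delta_1 .
\end{equation}
In the second case, integration gives, for the same $y,y'$ and for $0\le\theta\le1$,
\begin{equation}\label{quasi2}
\gamma(y)\le2y\gamma'(y'),\qquad\gamma(\theta y)\le2\theta\gamma(y).
\end{equation}
By \eqref{quasi}, allowing the constants $K$ in \eqref{criterion} to differ from one another gives an equivalent condition. In particular, \eqref{criterion} is unaffected by our normalization, and we may assume $K\ge1$.

\begin{lemma}\label{necessary}
In Theorem \ref{oneD}, {\rm(i)} implies {\rm(iii)}.
\end{lemma}

\begin{proof}
Suppose that (iii) fails. After a reflection, we may assume that $\gamma_R$ satisfies \eqref{quasi} and that one of the following holds, where $k_0$ is the first positive zero of $g$. Either $k_0<1$; or $k_0=1$ and, for each $K$, the first inequality in \eqref{criterion} fails for arbitrarily small $h$.

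Let $U^0=\phi+2h\one_{(0,1)}$, so that $\|U^0-\phi\|_{L^p}=2h$. Its primitive is the concave function $\min\{x,2hx,2h\}$. The entropy solution is the $x$-derivative of the viscosity solution of $V_t+A(V_x)=0$ with these data \cite{KR}. By Hopf's formula for concave data \cite{BE},
\[
V(x,t)=\min_{0\le k\le1}\big\{kx+(2h-k)_++tg(k)\big\}.
\]
Thus $U(x,t)$ is the minimizer for almost every $x$.

Take $t=h/\gamma_R(h)$ and $h/2<x<h$. The expression in braces equals $k_0x<h$ at $k=k_0$, and is larger for $k>k_0$. It is at least $h$ if $k\le h$ or if $g(k)\ge\gamma_R(h)$. So $h<U(x,t)\le k_0$ and $g(U(x,t))<\gamma_R(h)$. Since $g$ increases on $[0,\delta_1]$, it follows that $U(x,t)\to k_0$ as $h\to0$, uniformly for these $x$.

If $k_0<1$, then $\int\dd(U)^p\,dx\ge ch$, which contradicts (i). If $k_0=1$, write $U(x,t)=1-b$. Minimality gives $\gamma_L'(b)\ge x/t\ge\gamma_R(h)/2$. Let $K\ge4$, and choose a small $h$ with $\gamma_R(h)>K\gamma_L'(Kh^{1-1/p})$. Then \eqref{quasi} forces $b>Kh^{1-1/p}$, and hence $\int\dd(U)^p\,dx\ge K^ph^p/2$. As $K$ is arbitrary, (i) fails.
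\end{proof}

\begin{lemma}\label{sufficient}
If {\rm(iii)} holds, there is an entropy with the growth required in {\rm(ii)} for which $D\le0$ on all crossing jumps.
\end{lemma}

\begin{proof}
We will choose $\delta\in(0,\frac14)$ and non-decreasing functions $H_L,H_R$, constant on $[\delta,\infty)$, such that
\begin{equation}\label{Hbounds}
y^{p-1}\le H_L(y),\,H_R(y)\le C_0y^{p-1}\qquad\text{for }0\le y\le\delta .
\end{equation}
With $\kappa=H_L(\delta)+H_R(\delta)$, define
\[
\eta'(k)=\begin{cases}-|k|^{p-1},&k<0,\\ H_R(k),&0\le k\le\frac12,\\ \kappa-H_L(1-k),&\frac12\le k\le1,\\ \kappa+(k-1)^{p-1},&k>1.\end{cases}
\]
Then $\eta$ is convex and has the required growth. Within $[0,1]$, the measure $d\eta'$ is supported in $\Sigma=[0,\delta]\cup[1-\delta,1]$.

Three observations apply to all crossing jumps. First, $D\le0$ if $u_+\le0$ and $u_-\ge1$. Second, if $u_+\le0$ and $u_-<1$, then $\ell(0)\le0\le\ell(u_-)$. So $\ell$ is non-decreasing, and
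\begin{equation}\label{obs2}
D\le\int_{u_-}^1\big(g(k)-g(u_-)\big)\,d\eta'(k).
\end{equation}
The case $u_+>0$, $u_-\ge1$ is its reflection. Third, in all cases,
\begin{equation}\label{obs3}
D\le\kappa\big(\max_\Sigma g-\ell(m)\big).
\end{equation}
If $\gamma_L$ and $\gamma_R$ vanish near $0$, take $\delta$ so that $g=0$ on $\Sigma$, and $H_L=H_R=\min(y,\delta)^{p-1}$. Since $\ell(m)\ge0$ when $u_\pm\in[0,1]$, the three observations prove the lemma in this case.

\smallskip
\emph{Choice of the entropy.} Now assume $g>0$ on $(0,1)$ and \eqref{criterion}. Put
\[
\Gamma_L(r)=\sup\{y\in(0,\delta_1]:\gamma_L'(y)<r\},\qquad\sup\emptyset=0,
\]
and define $\Gamma_R$ likewise. Let $y_h=K(8Kh)^{1-1/p}$. For small $h$ and $y_h\le y\le\delta_1$, \eqref{quasi2}, \eqref{criterion} and \eqref{quasi} give
\[
2\gamma_R(h)\le\frac{\gamma_R(8Kh)}{2K}\le\frac12\gamma_L'(y_h)\le\gamma_L'(y).
\]
So $\Gamma_L(2\gamma_R(h))\le y_h$, and the same holds with $L$ and $R$ exchanged. Therefore
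\[
H_R(y)=y^{p-1}+2\Gamma_L(2\gamma_R(y))^p,\qquad H_L(y)=y^{p-1}+2\Gamma_R(2\gamma_L(y))^p\qquad(y\le\delta)
\]
satisfy \eqref{Hbounds}, with $C_0$ independent of the small number $\delta$. By \eqref{mdef}, $m\in[2\rho,1-2\rho]$ with $\rho=1/(8C_0)$. Set
\[
\delta_0=\min\{\delta_1,\rho,4^{-p}/C_0,1/16\},\qquad c_0=\min_{[\delta_0,1-\delta_0]}g,
\]
and fix $\delta\le\delta_0$ so small that $\max_\Sigma g\le\rho c_0$. Write $u_+=h$ and $u_-=1-b$.

The right side of \eqref{obs2} is non-positive: if $b\le\delta_0$ then $g$ decreases on $[u_-,1]$, and otherwise $g(u_-)\ge c_0$. So we may assume $b,h>0$. If both exceed $\delta_0$, then $\ell(m)\ge c_0$. If $h>\delta_0\ge b$, then $g(u_+)\ge c_0$ and $u_--m\ge\rho$, so $\ell(m)\ge\rho c_0$. The same holds if $b>\delta_0\ge h$. In these cases \eqref{obs3} gives $D\le0$.

\smallskip
\emph{Jumps close to the shock.} It remains to treat $0<b,h\le\delta_0$. The speed is $s=(\gamma_R(h)-\gamma_L(b))/(1-b-h)$. By reflection we may assume $s\ge0$, and then $s\le2\gamma_R(h)$. Integrating by parts in \eqref{D},
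\[
D=\int_0^bH_L\,(s-\gamma_L')\,dy-\int_0^hH_R\,(s+\gamma_R')\,dy\le D_1-D_2,
\]
where $D_1=\int_0^{\delta_0}H_L\,(s-\gamma_L')_+\,dy$ and $D_2=\int_0^hH_R\,\gamma_R'\,dy$. Note that $\gamma_R(h/4)\le\gamma_R(h)/2$. If $h>\delta$, then
\[
D_1\le2\delta_0C_0\delta^{p-1}\gamma_R(h)\le\tfrac12(\delta/4)^{p-1}\gamma_R(h)\le D_2 .
\]
Let $h\le\delta$. The substitution $r=2\gamma_R(y)$ gives
\begin{equation}\label{D2}
D_2\ge\tfrac12(h/4)^{p-1}\gamma_R(h)+\int_0^{2\gamma_R(h)}\Gamma_L(r)^p\,dr .
\end{equation}
If $y\le\delta_0$ and $\gamma_L'(y)<s$, then \eqref{quasi2} shows that, for all $y'\in[h,\delta_1]$,
\[
2\gamma_L(y)\le8\delta_0\gamma_R(h)\le16\delta_0h\,\gamma_R'(y')\le\gamma_R'(y').
\]
Hence $\Gamma_R(2\gamma_L(y))\le h$, and $H_L(y)\le y^{p-1}+2h^p$ for such $y$. Writing $(s-\gamma_L'(y))_+=\int_0^s\one_{\{\gamma_L'(y)<r\}}\,dr$, we obtain
\[
D_1\le4\delta_0h^p\gamma_R(h)+\frac1p\int_0^s\Gamma_L(r)^p\,dr .
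\]
By \eqref{D2} and the choice of $\delta_0$, this is at most $D_2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{oneD}.}
Clearly (ii) implies (i), and (i) implies (iii) by Lemma \ref{necessary}. Lemma \ref{sufficient} and Proposition \ref{test} show that (iii) implies (ii), with $|\overline x(t)|\le Lt$. To bound the shift we argue as in \cite{Leger}. By the local $L^1$ contraction,
\[
|\overline x(t)|\le\int_{|x|\le Lt}|U(x,t)-\phi(x-\overline x(t))|\,dx+\int_{|x|\le2Lt}|U^0-\phi|\,dx,
\]
and H\"older's inequality finishes the proof.\qed

\section{A Relative Entropy Technique for Planar Shocks}\label{secmulti}

We work in the coordinates $(s,y)$ of Theorem \ref{multiD}, so that $A_1=\nu\cdot A$ is the component of the flux along $s$. Let $v=U^0-\phi_\nu$, and let $M$ be a bound for $|U|$ and $|1-U|$. The flux of the entropy $(U-k)_+$ is $q_k(U)=\one_{\{U>k\}}(A(U)-A(k))$, and its dissipation is the measure
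\[
\mu_k=-\partial_t(U-k)_+-\dv q_k(U)\ge0 .
\]
Since $\nu$ is non-characteristic, $A_1(w)\le-c_1w(1-w)$ on $[0,1]$ for some $c_1>0$. With $\Lambda=c_1+\max_{[0,M+1]}|A_1''|$, it follows that
\begin{equation}\label{fluxineq}
A_1(h+w)-A_1(h)-\Lambda hw\le-c_1w(1-w+h)\qquad(0\le h\le M,\ 0\le w\le1).
\end{equation}
Let $\vartheta(r)=\min\{1,(r-1)_+\}$, $w_h=\min\{1,(U-h)_+\}$ and $\zeta=s/(\Lambda t)$. For $s>0$ define
\[
P=U^2-2\int_0^\infty\big(1-\vartheta(\zeta/h)\big)w_h\,dh,\qquad
Q=\int_{\zeta/2}^{\zeta}w_h(1-w_h+h)\,\frac{dh}h .
\]
For $s<0$, define $P$ and $Q$ by the same formulas with $(1-U,-s)$ in place of $(U,s)$.

\begin{lemma}\label{PQ}
We have $\int P\,dx\le\|v\|_{L^2}^2$ for all $t>0$, and $\int_0^\infty\!\int Q\,dx\,\frac{dt}t\le C\|v\|_{L^2}^2$.
\end{lemma}

\begin{proof}
Suppose first that $v$ has compact support. For $h>0$, write $\vartheta$ for $\vartheta(\zeta/h)$ and let
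\[
\pi_h=(1-\vartheta)(U-1-h)_++\vartheta\,(U-h)_+ .
\]
Test $\mu_{1+h}\ge0$ with $1-\vartheta$ and $\mu_h\ge0$ with $\vartheta$. We have $\partial_t\vartheta=-(s/t)\partial_s\vartheta$ and $\partial_s\vartheta=(\Lambda ht)^{-1}\one_{\{h<\zeta<2h\}}$. By \eqref{fluxineq}, and since $w_h=0$ for $h\ge M$,
\begin{align*}
\frac d{dt}\int\pi_h\,dx&\le\int\partial_s\vartheta\,\Big[A_1(h+w_h)-A_1(h)-\frac st\,w_h\Big]dx\\
&\le-\frac{c_1}{\Lambda ht}\int_{\{h<\zeta<2h\}}w_h(1-w_h+h)\,dx .
\end{align*}
To start from $t=0$, replace $t$ by $t+\eps$ in $\zeta$. Then $\pi_h\le(v-h)_+$ initially, because $\vartheta=0$ for $s<0$. Integrate in time and let $\eps\to0$ to get
\[
\int\pi_h(x,T)\,dx+\frac{c_1}{\Lambda h}\int_0^T\!\!\int_{\{h<\zeta<2h\}}w_h(1-w_h+h)\,dx\,\frac{dt}t\le\int(v-h)_+\,dx .
\]
This extends to general $v$ by truncation in $x$ and Fatou's lemma.

Now integrate against $2\,dh$ and add the reflected inequality. The right side becomes $\|v\|_{L^2}^2$. For $s>0$, the two densities on the left are $U_+^2-2\int(1-\vartheta)w_h\,dh$ and $(-U)_+^2$, whose sum is $P$. The case $s<0$ is symmetric. The dissipation terms add up to $2c_1Q/(\Lambda t)$.
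\end{proof}

\begin{lemma}\label{pointwise}
Let $s>0$ and $\alpha,\delta>0$.
\begin{enumerate}[(a)]
\item If $U\le\frac12$ or $s\ge\alpha t$, then $U^2\le P+C_\alpha Q$.
\item If $U\ge\frac12$ and $\zeta\le\frac14$, then $(U-1)^2\le P+CQ$ and $\zeta\le CQ$.
\item If $\delta<U<1-\delta$ and $\zeta\le\delta/2$, then $Q\ge\delta^2/4$.
\end{enumerate}
The reflected statements hold for $s<0$.
\end{lemma}

\begin{proof}
Since $w_h$ is non-increasing in $h$ and vanishes for $h\ge M$,
\[
U^2-P\le2\int_{\zeta/2}^\infty w_h\,dh\le\frac{4M}\zeta\int_{\zeta/2}^\zeta w_h\,dh .
\]
In case (a), $1-w_h+h\ge\min\{\frac12,\frac{\alpha}{2\Lambda}\}$ for $h\in[\zeta/2,\zeta]$, which gives the claim. In case (b), $w_h\ge\frac14$ and $1-w_h\ge(1-U)_+$ for these $h$. So $Q\ge\frac18((1-U)_++\zeta)$, while always $P\ge(U-1)_+^2$. In case (c), $w_h\ge\delta/2$ and $1-w_h\ge\delta$.
\end{proof}

\subsection{Construction of the Front}
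We write $z=(s,y,t)$, use Euclidean balls $B(z,r)$ in these coordinates, and identify $e$ with $(1,0,0)$. Let $\mathcal K\subset\rit^d$ be the closed convex cone generated by $g([0,1])$. By the spanning assumption, $n\cdot e>0$ for every $n\ne0$ with $n\cdot g\ge0$ on $[0,1]$. Thus $e$ is interior to $\mathcal K$, and we can fix $\lambda\ge4$ with
\begin{equation}\label{cone}
B(\lambda e,4)\subset\mathcal K\times\rit .
\end{equation}
Given $\delta>0$, let $\overline U$ be the truncation of $U$ to $[-\delta,1+\delta]$, and let $\mu=\mu_{-\delta}+\mu_{1+\delta}$. This measure is the dissipation of the entropy $(-\delta-U)_++(U-1-\delta)_+$. Its total mass is therefore at most $\int(|v|-\delta)_+\le\|v\|_{L^2}^2/\delta$.

Call a ball \emph{low} if the mean of $|\overline U|$ over it is at most $\frac14$, and \emph{high} if the mean of $|1-\overline U|$ is at most $\frac14$. No ball is both. The next lemma is proved in the appendix.

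\begin{lemma}\label{step}
There is $\delta\in(0,\frac18)$, depending only on $A$, $\nu$ and $M$, with the following property. Let $B^*=B(z,2\lambda r)\subset\{t>0\}$ and $|\omega|\le1$, and suppose that
\[
|B^*\cap\{\delta<U<1-\delta\}|+r\mu(B^*)\le\delta|B^*| .
\]
If $B(z,r)$ is low, so is $B(z+r(\lambda e+\omega),2r)$. If $B(z,r)$ is high, so is $B(z-r(\lambda e+\omega),2r)$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{multiD}.}
Take $\delta$ from Lemma \ref{step}, and set $\beta=\min\{\frac14,\frac{\Lambda\delta}8\}$ and $\alpha=\beta/6$. Consider the measure
\[
\mathfrak m=\one_{\{|s|\le4\beta t,\ \delta<U<1-\delta\}}\,dz+t\mu .
\]
By Lemmas \ref{PQ} and \ref{pointwise}(c), $\int t^{-1}d\mathfrak m\le C\|v\|_{L^2}^2$. Call a point $z$ of the wedge $\{|s|\le\alpha t\}$ \emph{good} if it is a Lebesgue point of $U$ and
\[
\mathfrak m(B(z,r))\le2^{-d-1}\delta\,|B(z,r)|\qquad\text{for all }r\le\beta t .
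\]
These balls lie in the wedge of aperture $4\beta$, and the time coordinate exceeds $r$ on them. Let $\mathcal N$ be the set of points of $\{|s|\le\alpha t\}$ which are not good. The weak maximal inequality gives
\[
|\mathcal N\cap\{2^j\le t<2^{j+1}\}|\le C\,\mathfrak m(\{2^{j-1}<t<2^{j+2}\}),\qquad j\in\mathbb Z,
\]
and hence
\begin{equation}\label{badset}
\int_{\mathcal N}\frac{dz}t\le C\|v\|_{L^2}^2 .
\end{equation}
At a good point, the set $\{\delta<U<1-\delta\}$ does not have density one. So the good points split into a set $G_0$ where $U\le\delta$ and a set $G_1$ where $U\ge1-\delta$. We claim that
\begin{equation}\label{separation}
s'-s\le\lambda|(y',t')-(y,t)|\qquad\text{for all }z\in G_0,\ z'\in G_1 .
\end{equation}
Otherwise $z'-z=2r_0(\lambda e+\omega)$, with $2\lambda r_0=s'-s$ and $|\omega|\le1$. Since $\lambda|t'-t|\le s'-s\le\alpha(t+t')$, we have $t+t'\le3\min(t,t')$, and so $4\lambda r_0\le\beta\min(t,t')$. Let $z_r=z+r(\lambda e+\omega)$. The ball $B(z_r,r)$ is low for small $r$, because $z$ is a Lebesgue point. For $r\le r_0$ we have $B(z_r,2\lambda r)\subset B(z,4\lambda r)$, so Lemma \ref{step} applies: if $B(z_r,r)$ is low, then so is $B(z_{2r},2r)$. Thus the ball of radius $r_0$ about $(z+z')/2$ is low. Starting from $z'$, we find in the same way that it is high. This contradiction proves \eqref{separation}.

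Let $\overline x(y,t)$ be the truncation to $[-\alpha t,\alpha t]$ of
\[
\sup_{z'\in G_1}\big(s'-\lambda|(y',t')-(y,t)|\big).
\]
This function is Lipschitz, with $G_1\subset\{s\le\overline x\}$ and $G_0\subset\{s\ge\overline x\}$. For $s>0$, apply Lemma \ref{pointwise}(a) on $G_0$ and outside the wedge, and Lemma \ref{pointwise}(b) on $G_1$. Argue symmetrically for $s<0$. We obtain, almost everywhere,
\[
|U-\phi(s-\overline x)|^2\le P+C(Q+\one_{\mathcal N}),
\]
and also $|s|/t\le C(Q+\one_{\mathcal N})$ when $s$ lies between $0$ and $\overline x$. Put $\mathcal R(t)=C\int(Q+\one_{\mathcal N})\,dx$. Integration in $x$ gives \eqref{multi1} and $\|\overline x(\cdot,t)\|_{L^2}^2/t\le C\mathcal R(t)$. Lemma \ref{PQ} and \eqref{badset} now give \eqref{multi2}.\qed

\section{Failure of the Uniform Estimate}\label{secunstable}

We now choose linear coordinates $x=(s,y)$ in which $s$ is a positive multiple of $\nu\cdot x$ and $g'(0)=e_1$. After rescaling, $\nu_*=(1,-q)$ and $\xi=(1,\xi')$. With $a=A''(0)$ and $w=(w_1,w')=g(k_*)/(1-k_*)$, the hypotheses of Theorem \ref{unstable} read
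\begin{equation}\label{hyp}
\nu_*\cdot w=0,\qquad\xi\cdot a=0,\qquad1+\xi\cdot w\ne0 .
\end{equation}
Let $A[\cdot,\cdot,\cdot]$ denote the second divided difference of $A$, which is smooth. A Rankine--Hugoniot discontinuity from $u_-$ to $u_+<u_-$, with normal $n$ pointing toward $u_+$, is admissible if and only if
\begin{equation}\label{adm}
n\cdot A[u_+,k,u_-]\ge0\qquad\text{for all }k\in[u_+,u_-].
\end{equation}
We have $A[0,k,1]=g(k)/(k(1-k))$, so $A_1[0,k,1]\ge c_1>0$ on $[0,1]$. The Lax directions thus form a convex cone with $e_1$ in its interior. By mollifying $\max\{0,\min\{1+q\cdot y,\,2-c|y|\}\}$ with $c>0$ small, we get $Y\in C_c^\infty(\rit^{d-1})$ and $0<r<\rho$ such that:
\begin{itemize}
\item $0\le Y\le2$, and $Y=0$ for $|y|\ge\rho-1$;
\item $Y=1+q\cdot y$ for $|y|<r$;
\item $(1,-\nabla Y)$ takes values in a compact set of Lax directions.
\end{itemize}

Below, $N$ is large, $\eps$ is small in terms of $N$, and $h=N\eps$. The constants $c$ and $C$, and those in $O(\cdot)$, are independent of $N$ and $\eps$. Those in $O_N(\cdot)$ may depend on $N$.

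\subsection{The Incoming Wave}
Since $\int_1^\infty dt/t=\infty$, there are $\tau>1$ and $0\le\chi\in C_c^\infty(1,\tau)$ with
\[
\int\chi=1,\qquad t\chi(t)\,|a|\,\|\nabla Y\|_{L^\infty}\le\tfrac18 .
\]
Fix $\psi\in C_c^\infty(-1,1)$ with $|\psi|\le1$ and $(1+\xi\cdot w)\psi(0)>0$. Fix also $\omega\in C_c^\infty(\rit^d;[0,1])$ equal to $1$ on the unit ball. Let $T=2\tau/\eps$ and $z_*=(T,0)$. For $z=(t,y)\in\rit^d$, put $f=f_1+f_2$, where
\[
f_1(z)=\eps(1-K\eps)\chi(\eps t)Y(y),\qquad
f_2(z)=h\,\psi\big(\xi\cdot(z-z_*)\big)\,\omega\Big(\frac{z-z_*}R\Big).
\]
The constant $K$ will be fixed in Lemma \ref{front}. Until then, all estimates are uniform for $0\le K\eps\le1$. We have $|f|\le h$ and $|t\nabla f|=O_N(1)$. Since $\xi\cdot a=0$, we also have $|t\,a\cdot\nabla f|\le\frac18+O(\eps)$, provided $R=R(N)$ is large.

Write $A=(A_1,A_y)$, and let $\theta(u)=-(1,A_y'(u))/A_1'(u)=e_1+ua+O(u^2)$. For $t\ge0$ and $s\ge-1$, define $W=W(s,y,t)\in[-h,h]$ by
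\begin{equation}\label{W}
W=f\big((t,y)+s\theta(W)\big).
\end{equation}
If the argument of $f$ lies in its support, then its first coordinate is at least $|s|/2$. So the derivative of the right side in $W$ is bounded by $\frac14+O_N(\eps)\le\frac12$. Hence \eqref{W} has a unique solution, which is smooth. It is constant along lines of velocity $A'(W)$, so it is a classical solution of the conservation law.

Let $v=W(\cdot,0)$, extended by zero. Its support is compact and lies where $s$ is of order $1/\eps$. The part coming from $f_1$ has size $O(\eps)$ on a set of measure $O(1/\eps)$. The part coming from $f_2$ has size at most $h$ on a set of measure $O_N(1)$. Therefore
\begin{equation}\label{cost}
\|v\|_{L^2}^2\le C\eps+O_N(\eps^2).
\end{equation}
In the slab $-1\le s\le3$, equation \eqref{W} and its derivative give
\begin{align}
&W=f_1(t,y)+O(\eps^2)\ \text{ in }C^1_x&&\text{for }t\le\tfrac34T,\label{W1}\\
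&W=f_2\big((t+s,y)+O_N(\eps)\big),\quad\nabla_xW=O_N(\eps)&&\text{for }t\ge\tfrac34T.\label{W2}
\end{align}

\subsection{The Motion of the Front}
Let $U$ be the entropy solution with data $\phi_\nu+v$. Put $T_0=T-5-(\rho+1)|\xi'|$.

\begin{lemma}\label{front}
For a suitable $K$, independent of $N$ and $\eps$, there is a function $X(y)$ such that, at time $T_0$, $U=1$ for $s<X$ and $U=W$ for $s>X$. Moreover, $|X-Y|\le Ch$ everywhere, and $|X-Y|\le C\eps$ for $|y|\le\rho$.
\end{lemma}

\begin{proof}
Transport the plane $\{s=0\}$ by the vector field
\[
\frac{A(1)-A(W)}{1-W}=We_1+O(W^2).
\]
The function equal to $1$ on the left of this front and to $W$ on the right satisfies the Rankine--Hugoniot condition. It coincides with $U$ as long as \eqref{adm} holds.

Let $t\le\frac34T$. By \eqref{W1} and Gronwall's lemma, the front stays in the slab and is a graph
\[
s=\beta(t)Y(y)+O(\eps)\ \text{ in }C^1_y,\qquad\beta(t)=(1-K\eps)\int_0^{\eps t}\chi .
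\]
It is flat for $|y|\ge\rho$. Its normal is $n=\beta(1,-\nabla Y)+(1-\beta)e_1+O(\eps)$, where $1-\beta\ge K\eps$. Since $0\le W\le C\eps$ on the front,
\[
n\cdot A[W,k,1]\ge c_1K\eps-C\eps\qquad\text{for }k\in[W,1].
\]
We fix $K$ so that the right side is positive.

Let $\frac34T\le t\le T_0$. By \eqref{W2} and the choice of $T_0$, $W$ vanishes in the part of the slab where $|y|\le\rho+1$. There the front does not move. The rest of the front is initially flat. It is moved by a field of size $O_N(\eps)$ in $C^1$, which is nonzero during a time $O_N(1)$. Its normal therefore remains $e_1+O_N(\eps)$, and \eqref{adm} holds. Finally, because of the support of $\psi$, each point moves during a time at most $3$, with speed at most $2h$.
\end{proof}

\begin{lemma}\label{layer}
Let $\zeta=s-Y(y)$. There is $C_1$, independent of $N$ and $\eps$, such that for $T_0\le t\le T$ we have $U=1$ where $\zeta<-C_1h$, and $U=W$ where $\zeta>C_1h$.
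\end{lemma}

\begin{proof}
As in \cite{Serre}, we compare $U$ with two-valued shocks having slightly different end states. Let $n=(1,-\nabla Y)$, so that $n\cdot g'(0)=1$ and $n\cdot g'(1)\le-c$. There is $\delta>0$ such that \eqref{adm} holds for $k\notin[\delta,1-\delta]$ whenever $(u_-,u_+)$ is close to $(1,0)$. For $k\in[\delta,1-\delta]$, since $n\cdot g(k)\ge0$, it suffices that the chord of $n\cdot g$ between $u_+$ and $u_-$ be negative at $k$.

For $(u_-,u_+)=(1,-h)$ this chord equals $-(1-k)h+O(h^2)$. For $(u_-,u_+)=(1+Bh,h)$ it is at most $(1-c\delta B)h+O(h^2)$. With $B=2/(c\delta)$, both pairs are thus admissible across every translate of the graph of $Y$. They give entropy solutions which travel with velocity $O(h)$. Lemma \ref{front}, the comparison principle and the bound $U\le1$ now show that $U=1$ for $\zeta<-C_1h$ and $|U|\le h$ for $\zeta>C_1h$.

In the latter region, $A'(u)\cdot\nabla\zeta=-1+O(h)<0$ for all $u$ between $U$ and $W$. Test Kru\v{z}kov's inequality
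\[
\partial_t|U-W|+\dv\big[\operatorname{sgn}(U-W)(A(U)-A(W))\big]\le0
\]
with a non-decreasing function of $\zeta$ which vanishes for $\zeta\le C_1h$. The corresponding weighted integral of $|U-W|$ is non-increasing in time, and it vanishes at $T_0$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{unstable}.}
We work in the region $|y|<r$, $T_0\le t\le T$, where $\nabla\zeta=\nu_*$. Let $S=\{|\zeta|\le C_1h,\ |y|<r\}$. By Lemma \ref{layer},
\[
U=\one_{\{\zeta<0\}}+W\one_{\{\zeta>0\}}+Z,
\]
with $Z$ supported in $S$. Define
\[
\varrho=\sup_{T_0\le t\le T}\int_S\big(\dd(U)+h\big)\,dx,\qquad \overline Z(y,t)=\int Z\,ds .
\]
Two Lipschitz functions of $U$ which agree at $0$ and $1$ differ by $O(\dd(U))$. Hence, up to errors supported in $S$ and bounded by $C(\dd(U)+h)$,
\begin{gather*}
A(U)=A(W)\one_{\{\zeta>0\}},\\
\big((U-k_*)_+,\,q_{k_*}(U)\big)=(1-k_*)\big(\one_{\{\zeta<0\}}+Z\big)(1,w).
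\end{gather*}
Insert the first relation in the conservation law and the second in $\mu_{k_*}\ge0$, and integrate in $s$. Since $W$ is a solution and $w\cdot\nabla\zeta=0$, we get
\begin{align}
\partial_t\overline Z&=\nu_*\cdot g(W)\big|_{s=Y(y)}+\dv_yE_1,\label{mass}\\
\partial_t\overline Z+w'\cdot\nabla_y\overline Z&\le\dv_{y,t}E_2,\label{entropy}
\end{align}
in the sense of distributions, where $\|E_i(\cdot,t)\|_{L^1}\le C\varrho$.

Put $\Theta=t-T+Y(y)+\xi'\cdot y$. By \eqref{W2}, since $R$ is large, the first term on the right of \eqref{mass} is $h\psi(\Theta)+O_N(\eps^2)$. At time $T_0$ we have $\Theta<-1$, and $|\overline Z|\le C\eps$ by Lemma \ref{front}. Integrating \eqref{mass} in time gives
\[
\overline Z=h\int_{-\infty}^\Theta\psi+O(\eps)+O_N(\eps^2)+\dv_yE_3,\qquad\|E_3(\cdot,t)\|_{L^1}\le C\varrho .
\]
By \eqref{hyp}, $w_1=q\cdot w'$, so that $(\partial_t+w'\cdot\nabla_y)\Theta=1+\xi\cdot w$. Test \eqref{entropy} with a fixed non-negative function supported near $(y,t)=(0,T-1)$, where $\Theta=0$. Since $(1+\xi\cdot w)\psi(0)>0$, we obtain
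\[
cN\eps\le C(\eps+\varrho)+O_N(\eps^2).
\]
Recall that $|S|\le Ch$. For $N$ large and $\eps$ small, it follows that $\int_S\dd(U)\,dx\ge ch$ at some time $t$. By the Cauchy--Schwarz inequality and \eqref{cost},
\[
\int\dd(U(x,t))^2\,dx\ge cN\eps\ge c'N\|v\|_{L^2}^2,\qquad\text{while }\|v\|_{L^\infty}\le N\eps .
\]
A dilation of $(x,t)$ preserves the equation and the shock, and multiplies both $L^2$ norms by the same factor. As $N$ is arbitrary, the theorem follows.\qed

\section{Appendix: Almost Two-Valued Solutions}

We use Murat's lemma in the following form \cite[Chapter 1]{Evans}: a sequence of distributions which is bounded in $W^{-1,\infty}$, and locally bounded as measures, is precompact in $H^{-1}_{loc}$.

\medskip
\noindent{\bf Proof of Lemma \ref{step}.}
By translation and scaling, we may take $z=0$ and $r=1$. Suppose that the statement fails for solutions $U_n$, vectors $\omega_n$ and numbers $\delta_n\to0$. Let $\mu^n_k$ be the dissipation measures of $U_n$. Then $\dd(\overline U_n)\to0$ in $L^2(B^*)$, and the masses of $\mu^n_{-\delta_n}$ and $\mu^n_{1+\delta_n}$ in $B^*$ tend to zero.

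Since $\overline U_n=-\delta_n+(U_n+\delta_n)_+-(U_n-1-\delta_n)_+$, we have, for $0<k<1$,
\begin{align*}
\partial_t\overline U_n+\dv A(\overline U_n)&=\mu^n_{1+\delta_n}-\mu^n_{-\delta_n},\\
\partial_t(\overline U_n-k)_++\dv q_k(\overline U_n)&=\mu^n_{1+\delta_n}-\mu^n_k .
\end{align*}
The left sides are bounded in $W^{-1,\infty}$. As $\mu^n_k\ge0$, the right sides are then locally bounded as measures. So both are precompact in $H^{-1}_{loc}(B^*)$. Up to errors tending to zero in $H^{-1}$, the left sides equal
\[
\partial_t\overline U_n\qquad\text{and}\qquad(1-k)\partial_t\overline U_n+g(k)\cdot\nabla\overline U_n .
\]
The vectors $g(k)$ span $\rit^d$, so all first derivatives of $\overline U_n$ are precompact in $H^{-1}_{loc}$. Thus a subsequence of $\overline U_n$ converges in $L^2_{loc}(B^*)$. The limit $u$ takes only the values $0$ and $1$, and it satisfies $\partial_tu=0$ and $g(k)\cdot\nabla u\le0$ for $0<k<1$.

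As in \cite{Serre}, $u$ is therefore non-increasing in every direction of $\mathcal K\times\rit$. If the ball $B(0,1)$ is low along the subsequence, then $u$ vanishes on a subset of it of positive measure. By \eqref{cone}, $u=0$ on $B(\lambda e,3)$. Hence $B(\lambda e+\omega_n,2)$ is low for large $n$. In the same way, if $B(0,1)$ is high, then $u=1$ on $B(-\lambda e,3)$, and $B(-\lambda e-\omega_n,2)$ is high for large $n$. This is a contradiction.\qed

\end{document}
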